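\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\SN}{\bar{\mathcal{S}}}
\newcommand{\epi}{\operatorname{epi}}

\begin{document}

\title[A short proof of the hitting time formula for TASEP]{A short proof of the hitting time formula for TASEP with inhomogeneous speeds and memory lengths}
\author{Claude}
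\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{MR25}, Matetski and Remenik expressed the correlation kernel of a large family of TASEP-like systems, with particle-dependent speeds and memory lengths, through the hitting time of a random walk to the curve traced by the initial data.
Their derivation solves a biorthogonalization problem explicitly and then resums the solution.
In this paper we prove the theorem, in its full generality, without computing the biorthogonal functions.
The proof rests on one residue calculation and one use of the Markov property.
As an application we recover the explicit formula for the biorthogonal functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{totally asymmetric simple exclusion process (TASEP)} is a system of particles on $\zz$ which jump to the right and are not allowed to share a site.
It is the model from which the \emph{KPZ fixed point} was first constructed \cite{MQR21}, and that construction relies on an exact formula valid for arbitrary one-sided initial data.

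The formula was reached in two stages.
In \cite{Sas05,BFPS07} the joint law of the particles was written as a Fredholm determinant, with a kernel built out of explicit functions $\Psi^n_k$ and of implicit functions $\Phi^n_k$ biorthogonal to them.
In \cite{MQR21} the $\Phi^n_k$ were found, and the kernel was rewritten as an expectation over a random walk stopped when it first passes above the initial configuration.
This second stage was extended to systems with a constant \emph{memory length} (the time for which a vacated site stays blocked) in \cite{MR23}, and to memoryless discrete time TASEP with particle-dependent \emph{speeds} in \cite{BLSZ23}.
The case in which both speeds and memory lengths vary is the main result of \cite[Thm.~4.10]{MR25}.

All four of these proofs go through a boundary value problem for a backward heat equation.
In \cite{MR25}, which contains the only proof of the general theorem known to us, the solutions of that problem are shown to be unique and to yield the $\Phi^n_k$.
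They are then identified with hitting probabilities on a half-line, extended to $\zz$, and summed by means of a last passage decomposition.
In \cite{BLSZ23} the extension is handled by a double induction.

\subsection*{Description of the main result}

Our purpose is to give a proof of the general theorem which needs none of these steps.
The hitting formula involves a walk $B^+$, initial data $\vec y$, and a kernel $\SN_{(m,n]}(z,x)$ which is evaluated at the time $m$ and the place $z$ where the walk first satisfies $B^+_m>y_{m+1}$.
As a function of $x$, this kernel lies in the span of the unknown $\Phi^n_k$, so its coordinates in that basis are its pairings with the known $\Psi^n_k$.
Computing these pairings by residues gives
\begin{equation}\label{eq:intro}
\SN_{(m,n]}(z,x)=\sum_{k=m+1}^n\ee_{B^+_m=z}[\xi_k]\,\Phi^n_{n-k}(x)\qquad\text{for }z>y_{m+1},
\end{equation}
where $\xi_k$ is the probability that one geometric step to the left takes $B^+_{k-1}$ to $y_k$.
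Now $\xi_k$ vanishes unless the walk is above the curve at time $k-1$, so nothing is lost by waiting until the walk first gets there.
Averaging \eqref{eq:intro} over the hitting time and place therefore gives $\sum_{k=1}^n\ee[\xi_k]\Phi^n_{n-k}(x)$.
Up to an explicit convolution, this is the biorthogonal kernel.

\subsection*{Earlier ideas}

The formula, the walk and the kernel $\SN$ are due to \cite{MQR21,MR23,MR25}, where versions of the rules collected in Lem.~\ref{lem:rules} also appear.
Triangularity of the matrix behind the biorthogonalization was exploited in \cite{BLSZ23}.

The closest precedents for our argument are the following.
Nica, Quastel and Remenik \cite[Sec.~3.1]{NQR20} compute one column of the homogeneous kernel at time zero by observing that a walk which arrives at $y_n$ at time $n$ must have been above the curve.
We use their observation for every $k\leq n$.
Liao and Liu \cite[Thm.~3.4]{LL25} show, for homogeneous TASEP, that a hitting expectation satisfies the reproducing identities through which the initial data enter the multi-time formulas of \cite{Liu22}; see also \cite{BLL26}.
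Liu and Tripathi \cite[Thm.~1.9]{LT26} extend this to inhomogeneous last passage percolation, using a different, complex-weighted chain, and their paper also contains a new proof of the path integral formula of \cite{MQR21}.
Those identities are counterparts, in transform variables and without memory, of \eqref{eq:epi} below, and the idea of testing a hitting expectation against such relations should be credited to these works.
Our contribution is the expansion \eqref{eq:intro} for general speeds and memory lengths, made \emph{before} the walk is stopped, which reduces the theorem of \cite{MR25} to a finite sum of bounded expectations.

\subsection*{Outline}

Sec.~\ref{sec:kernel} introduces the kernels and states the result, Thm.~\ref{thm:main}.
Sec.~\ref{sec:proof} contains the proof, which uses no result from the papers cited above.
In Sec.~\ref{sec:Phi} we deduce a formula for the $\Phi^n_k$.

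\subsection*{Notation}

We write $\set{n}=\{1,\dotsc,n\}$, $\gamma_r$ for the positively oriented circle $|w|=r$, and $A_{r,\bar r}=\{w\in\mathbb{C}:r\leq|w|\leq\bar r\}$.
Analytic or meromorphic on a closed set means on a neighborhood of it.
For kernels and functions on $\zz$ we put $KL(x,y)=\sum_zK(x,z)L(z,y)$, $K^*(x,y)=K(y,x)$ and $\langle f,g\rangle=\sum_xf(x)g(x)$.
Empty products equal $1$.
Statements in \cite{MR25} are numbered as in its revised arXiv version.

\section{The biorthogonal kernel}\label{sec:kernel}

\subsection{Setting}

Fix $N\geq1$, speeds $\vec v\in(0,\infty)^N$, initial data $\vec y\in\zz^N$, and numbers $r,\theta,\bar r$ with $0<r<\theta<\min_iv_i$ and $\bar r>\max_iv_i$.
Fix also a complex function $\psi$ and, for each $\ell\in\set{N-1}$, an integer $\kappa_\ell\geq0$ and a sequence $q_\ell:\zz\to[0,\infty)$.
Let $a_0=1$ and
\[
a_\ell(w)=\sum_{i\leq\kappa_\ell}\big(q_\ell(i+1)-q_\ell(i)\big)(w/v_\ell)^i,\qquad\ell\in\set{N-1}.
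\]

\begin{assumption}\label{assum}
The function $\psi$ is analytic and has no zeros on $A_{r,\bar r}$, and for each $\ell\in\set{N-1}$:
\begin{enumerate}[label=(\roman*)]
\item $q_\ell(i)=1$ for $i>\kappa_\ell$, and $\sum_{i\in\zz}q_\ell(i)(\theta/v_\ell)^i<\infty$.
\item $a_\ell$ is analytic on $\{|w|\geq r\}$ and has no zeros on $A_{r,\bar r}$.
\end{enumerate}
\end{assumption}

These conditions follow from \cite[Assums.~4.1 and 4.2]{MR25}, and they are in force from now on.
For orientation, continuous time TASEP corresponds to $\psi(w)=e^{tw}$, $a_\ell=1$ and $\kappa_\ell=0$.
Discrete time TASEP with right Bernoulli jumps and memory lengths $\kappa_\ell$ corresponds to $\psi(w)=(1+w)^t$ and $a_\ell(w)$ proportional to $(1+w)^{\kappa_\ell}$.

Call $f$ a \emph{symbol} if it is meromorphic on $A_{r,\bar r}$ and all of its poles there are among the $v_i$.
To a symbol we attach the kernels
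\[
T[f](x,y)=\frac1{2\pi\I}\oint_{\gamma_r}\dd w\,\frac{\theta^{x-y}}{w^{x-y+1}}f(w),
\qquad
\bar T[f](x,y)=-\frac1{2\pi\I}\oint_{\Gamma_{\vec v}}\dd w\,\frac{\theta^{x-y}}{w^{x-y+1}}f(w),
\]
where $\Gamma_{\vec v}$ is a simple, positively oriented contour in $A_{r,\bar r}$ which surrounds every $v_i$ but not the origin.
Our symbols will be made out of $\psi$ and
\[
g_\ell(w)=\frac{(v_\ell-\theta)\,w}{\theta\,(v_\ell-w)},\qquad
\hat a_\ell(w)=\frac{a_\ell(w)}{a_\ell(\theta)},\qquad
F_n=\prod_{\ell=1}^ng_\ell\hat a_{\ell-1},\qquad
F^+_m=\prod_{\ell=1}^mg_\ell\hat a_\ell,
\]
for $0\leq n\leq N$ and $0\leq m<N$.
The reciprocals of these functions have no poles in $A_{r,\bar r}$, and $F_k=F^+_{k-1}g_k$ for $k\in\set{N}$.
Define
\[
Q_{(m,n]}=T[F_n/F_m],\qquad Q^+_\ell=T[g_\ell\hat a_\ell],\qquad\Qo_\ell=T[g_\ell].
\]
Summation by parts gives $\sum_iq_\ell(i)(w/v_\ell)^i=w\,a_\ell(w)/(v_\ell-w)$ for $\theta\leq|w|<v_\ell$.
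Reading off Laurent coefficients here and in the geometric series for $g_\ell$, we get
\begin{equation}\label{eq:steps}
Q^+_\ell(x,y)=\frac{v_\ell-\theta}{\theta\,a_\ell(\theta)}\Big(\frac{\theta}{v_\ell}\Big)^{x-y}q_\ell(x-y),
\qquad
\Qo_\ell(x,y)=\frac{v_\ell-\theta}{\theta}\Big(\frac{\theta}{v_\ell}\Big)^{x-y}\uno{x>y}.
\end{equation}
Evaluating the same series at $w=\theta$ shows that both kernels are Markov.

\subsection{The biorthogonalization problem}

For $n,k\in\set{N}$ let
\begin{equation}\label{eq:Psi}
\Psi^n_{n-k}(x)=T[\psi F_k/F_n](x,y_k).
\end{equation}
Let $\V_n$ be the span of the $n$ functions $x\mapsto x^j(u/\theta)^x$ on $\zz$, where $u$ runs over the distinct values among $v_1,\dotsc,v_n$ and $0\leq j<\#\{i\leq n:v_i=u\}$.
The problem is to find functions $\Phi^n_0,\dotsc,\Phi^n_{n-1}$ such that:
\begin{itemize}
\item[($\star$)] $\langle\Phi^n_k,\Psi^n_\ell\rangle=\uno{k=\ell}$ for $0\leq k,\ell<n$.
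\item[($\star\star$)] The functions $\Phi^n_0,\dotsc,\Phi^n_{n-1}$ span $\V_n$.
\end{itemize}
It has exactly one solution (Lem.~\ref{lem:basis}), and this solution defines the kernel
\begin{equation}\label{eq:K}
K(n_i,x_i;n_j,x_j)=-Q_{(n_i,n_j]}(x_i,x_j)\uno{n_i<n_j}+\sum_{k=1}^{n_j}\Psi^{n_i}_{n_i-k}(x_i)\Phi^{n_j}_{n_j-k}(x_j)
\end{equation}
for $n_i,n_j\in\set{N}$ and $x_i,x_j\in\zz$.
In the applications to particle systems, the Fredholm determinants of $K$ give the joint law of the particles, see \cite[Thm.~3.3 and Rem.~4.7]{MR25}.

\subsection{Main result: the hitting time representation}

Let $(B^+_m)_{0\leq m<N}$ be the random walk whose $m$-th step has transition kernel $Q^+_m$, and let
\[
\tau^+=\min\{0\leq m<N:B^+_m>y_{m+1}\},\qquad\min\emptyset=\infty.
\]
For $0\leq m<n\leq N$ define
\begin{gather}
(\SM_{-n})^*=T[\psi/F_n],\qquad\SN_{(m,n]}=\bar T\big[F_n/(\psi F^+_m)\big],\label{eq:S}\\
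\SN^{\epi(\vec y)}_n(z,x)=\ee_{B^+_0=z}\big[\SN_{(\tau^+,n]}(B^+_{\tau^+},x)\uno{\tau^+<n}\big].\notag
\end{gather}

\begin{thm}[Matetski and Remenik]\label{thm:main}
Suppose that
\begin{equation}\label{eq:gap}
y_j-y_{j+1}\geq\kappa_j\qquad\text{for all }j\in\set{N-1}.
\end{equation}
Then, for all $n_i,n_j\in\set{N}$ and $x_i,x_j\in\zz$,
\begin{equation}\label{eq:main}
K(n_i,x_i;n_j,x_j)=-Q_{(n_i,n_j]}(x_i,x_j)\uno{n_i<n_j}+(\SM_{-n_i})^*\SN^{\epi(\vec y)}_{n_j}(x_i,x_j).
\end{equation}
The expectation and the composition on the right hand side converge absolutely.
\end{thm}

\begin{rem}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item This is \cite[Thm.~4.10]{MR25}, with one normalizing constant corrected.
In the notation of that paper, \eqref{eq:S} reads $(\SM_{-n})^*=\mathcal RQ^{-1}_{[1,n]}$ and $\SN_{(m,n]}=\bar Q^+_{(m,n]}A_n^{-1}\mathcal R^{-1}$.
As printed there, these two kernels carry additional scalar factors $a_n(\theta)$ and $a_n(\theta)^{-1}$.
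The factors cancel whenever $a_{n_i}(\theta)=a_{n_j}(\theta)$, and in particular in the one-point kernel.
Otherwise they multiply the last term of \eqref{eq:main} by $a_{n_i}(\theta)/a_{n_j}(\theta)\neq1$, so they must be removed.
The argument in \cite[Sec.~4.4.4]{MR25} also leads to the normalization used here.
(One may instead keep the factors and multiply $Q_{(n_i,n_j]}$ by the same ratio, which conjugates $K$ and leaves its Fredholm determinants unchanged.)
\item The speeds may repeat in any pattern, and the $a_\ell$ may contain infinitely many negative powers of $w$, so that $B^+$ can jump in both directions.
We do not need the $q_\ell$ to be strictly positive, nor the second summability condition in \cite[Assum.~4.1]{MR25}.
\end{enumerate}
\end{rem}

\section{Proof of the hitting time representation}\label{sec:proof}

\subsection{Preliminaries}

We begin with three elementary rules for $T$ and $\bar T$.

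\begin{lem}\label{lem:rules}
Let $f$ and $h$ be symbols.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T[f]\,T[h]=T[fh]$. If $h$ has no poles, then also $\bar T[f]\,T[h]=\bar T[fh]$. Both compositions converge absolutely.
\item If $f$ has no poles, then $\bar T[f]=0$. If $f(w)\prod_{i=1}^n(v_i-w)$ has no poles, then $\bar T[f](x,\cdot)\in\V_n$ for every $x$.
\item If $f$ extends analytically to $\{|w|\geq\bar r\}$ and is $O(|w|^d)$ at infinity, then $\bar T[f](x,y)=T[f](x,y)$ whenever $x-y>d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Laurent expansion of $h$ around $\gamma_r$ can be written as
\[
\sum_{z\in\zz}\frac{\theta^{x-z}}{w^{x-z+1}}\,T[h](z,y)=\frac{\theta^{x-y}}{w^{x-y+1}}\,h(w).
\]
It converges absolutely and uniformly on $\gamma_r$, and on all of $A_{r,\bar r}$ if $h$ has no poles.
Multiply by $f(w)$ and integrate over $\gamma_r$ or $\Gamma_{\vec v}$.

(b) $-\bar T[f](x,y)$ is the sum of the residues of the integrand at the poles of $f$.
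A pole of order $\beta$ at $u$ contributes $(u/\theta)^y$ times a polynomial in $y$ of degree less than $\beta$.

(c) By Cauchy's theorem, $T[f](x,y)-\bar T[f](x,y)$ is given by the same integral as $T[f](x,y)$, but over $\gamma_{\bar r}$.
If $x-y>d$ the integrand is $O(|w|^{-2})$, and we may send this contour to infinity.
\end{proof}

\subsection{Expansion in the biorthogonal basis}

For $k\in\set{N}$ introduce the random variable
\[
\xi_k=\Qo_k(B^+_{k-1},y_k)\in[0,1].
\]
By Lem.~\ref{lem:rules}(a) and $F_k=F^+_{k-1}g_k$, for $0\leq m<k$ and $z\in\zz$ we have
\begin{equation}\label{eq:xi}
\ee_{B^+_m=z}[\xi_k]=Q^+_{m+1}\dotsm Q^+_{k-1}\Qo_k(z,y_k)=T[F_k/F^+_m](z,y_k).
\end{equation}
The next lemma is the heart of the proof, and the only place where \eqref{eq:gap} enters.

\begin{lem}\label{lem:pairing}
Let $0\leq m<n\leq N$, $k\in\set{n}$ and $z>y_{m+1}$.
Then $\SN_{(m,n]}(z,\cdot)\in\V_n$, and its pairing with $\Psi^n_{n-k}$ converges absolutely.
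If \eqref{eq:gap} holds, or if $k\leq m+1$, then
\[
\big\langle\SN_{(m,n]}(z,\cdot),\Psi^n_{n-k}\big\rangle=
\begin{cases}0,&k\leq m,\\ \ee_{B^+_m=z}[\xi_k],&k>m.\end{cases}
\]
\end{lem}

\begin{proof}
The first claim follows from Lem.~\ref{lem:rules}(b).
Since $k\leq n$, the symbol $\psi F_k/F_n$ in \eqref{eq:Psi} has no poles.
By Lem.~\ref{lem:rules}(a), the pairing therefore converges absolutely and equals $\bar T[F_k/F^+_m](z,y_k)$.

If $k\leq m$, then $F_k/F^+_m=\big(\hat a_k\prod_{\ell=k+1}^mg_\ell\hat a_\ell\big)^{-1}$ has no poles, so the pairing vanishes.

If $k>m$, then $F_k/F^+_m=g_k\prod_{\ell=m+1}^{k-1}g_\ell\hat a_\ell$ is analytic on $\{|w|\geq\bar r\}$.
At infinity $g_\ell=O(1)$ and $\hat a_\ell=O(|w|^{\kappa_\ell})$, so this symbol is $O(|w|^d)$ with
\[
d=\kappa_{m+1}+\dots+\kappa_{k-1}\leq y_{m+1}-y_k<z-y_k.
\]
The first inequality is trivial for $k=m+1$ and follows from \eqref{eq:gap} otherwise.
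Lem.~\ref{lem:rules}(c) now allows us to replace $\bar T$ by $T$, and \eqref{eq:xi} finishes the proof.
\end{proof}

\begin{lem}\label{lem:basis}
For any $\vec y$, the problem $(\star)$--$(\star\star)$ has a unique solution, and every $f\in\V_n$ satisfies $f=\sum_{k=1}^n\langle f,\Psi^n_{n-k}\rangle\,\Phi^n_{n-k}$.
\end{lem}

\begin{proof}
Let $f_j=\SN_{(j-1,n]}(y_j+1,\cdot)\in\V_n$ for $j\in\set{n}$.
By Lem.~\ref{lem:pairing}, $\langle f_j,\Psi^n_{n-k}\rangle$ is $0$ for $k<j$ and is $\Qo_j(y_j+1,y_j)>0$ for $k=j$, so these pairings form an invertible matrix.
As $\dim\V_n\leq n$, the $f_j$ are a basis of $\V_n$, and $f\mapsto(\langle f,\Psi^n_{n-k}\rangle)_{k\in\set{n}}$ is an isomorphism from $\V_n$ to $\mathbb{C}^n$.
The $\Phi^n_{n-k}$ are the preimages of the standard basis vectors.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}

Fix $n\in\set{N}$.
Lems.~\ref{lem:pairing} and \ref{lem:basis} give the expansion announced in the introduction:
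\begin{equation}\label{eq:expansion}
\SN_{(m,n]}(z,x)=\sum_{k=m+1}^n\ee_{B^+_m=z}[\xi_k]\,\Phi^n_{n-k}(x)\qquad\text{for }0\leq m<n,\ z>y_{m+1},\ x\in\zz.
\end{equation}
On the event $\{\tau^+<n\}$ we may apply it at the point $(m,z)=(\tau^+,B^+_{\tau^+})$.
The coefficients lie in $[0,1]$, so we may take expectations term by term, and the Markov property at time $\tau^+$ gives
\[
\SN^{\epi(\vec y)}_n(z,x)=\sum_{k=1}^n\ee_{B^+_0=z}\big[\xi_k\uno{\tau^+<k}\big]\,\Phi^n_{n-k}(x)\qquad\text{for all }z,x\in\zz.
\]
The indicator is redundant: by \eqref{eq:steps}, $\xi_k\neq0$ forces $B^+_{k-1}>y_k$, and hence $\tau^+<k$.
Thus \eqref{eq:xi} with $m=0$ yields
\begin{equation}\label{eq:epi}
\SN^{\epi(\vec y)}_n(z,x)=\sum_{k=1}^nT[F_k](z,y_k)\,\Phi^n_{n-k}(x).
\end{equation}
Take $n=n_j$ and compose on the left with $(\SM_{-n_i})^*=T[\psi/F_{n_i}]$.
By Lem.~\ref{lem:rules}(a) and \eqref{eq:Psi}, the composition converges absolutely and
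\[
(\SM_{-n_i})^*\SN^{\epi(\vec y)}_{n_j}(x_i,x_j)
=\sum_{k=1}^{n_j}T[\psi F_k/F_{n_i}](x_i,y_k)\,\Phi^{n_j}_{n_j-k}(x_j)
=\sum_{k=1}^{n_j}\Psi^{n_i}_{n_i-k}(x_i)\,\Phi^{n_j}_{n_j-k}(x_j).
\]
Comparing with \eqref{eq:K} gives \eqref{eq:main}.\qed

\begin{rem}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The right hand side of \eqref{eq:epi} is the potential, for the space-time walk, of a charge carried by the region above the curve.
The stopping step is then the classical principle of balayage: such a potential is recovered from its values at the first entrance to the region.
\item The argument also explains why the walk uses $Q^+_\ell=T[g_\ell\hat a_\ell]$, although $K$ is defined through the kernels $T[g_\ell\hat a_{\ell-1}]$.
Grouping the factors of $F_k$ as $(g_1\hat a_1)\dotsm(g_{k-1}\hat a_{k-1})\,g_k$ leaves a purely geometric step at the end, and this is what confines the charge to the region above the curve.
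\end{enumerate}
\end{rem}

\section{Application: explicit formula for $\Phi^n_k$}\label{sec:Phi}

The biorthogonal functions were not computed in the proof, but they can be read off from \eqref{eq:expansion}.
Let $\tau^+_k=\min\{k\leq m<N:B^+_m>y_{m+1}\}$.

\begin{prop}
Assume \eqref{eq:gap}. For $1\leq k\leq n\leq N$, $z>y_k$ and $x\in\zz$,
\begin{equation}\label{eq:Phi}
\Qo_k(z,y_k)\,\Phi^n_{n-k}(x)=\SN_{(k-1,n]}(z,x)-\ee_{B^+_{k-1}=z}\big[\SN_{(\tau^+_k,n]}(B^+_{\tau^+_k},x)\uno{\tau^+_k<n}\big].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:expansion}, the first term on the right is $\sum_{j=k}^n\ee_{B^+_{k-1}=z}[\xi_j]\,\Phi^n_{n-j}(x)$.
For $j>k$, $\xi_j\neq0$ forces $\tau^+_k<j$, so the stopping argument used above shows that the expectation in \eqref{eq:Phi} is the same sum restricted to $j>k$.
The difference is the term $j=k$, in which $\xi_k=\Qo_k(z,y_k)$.
\end{proof}

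Since $\sum_{z>y_k}\Qo_k(z,y_k)=1$, summing \eqref{eq:Phi} over $z>y_k$ gives the formula for the biorthogonal functions in \cite[Lem.~4.13]{MR25}.
The single value $z=y_k+1$ is already enough to determine them.

\end{document}
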